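# A short proof of well-posedness for the homogeneous polyatomic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamba and Pavić-Čolić proved global existence and uniqueness for the space homogeneous Boltzmann equation of a polyatomic gas with cutoff hard potentials. We give a short, self-contained proof in which one monotone iteration yields existence, uniqueness and the moment bounds. It uses no abstract ODE theorem, no compactness, no angular averaging lemma and no stability estimate for the difference of two solutions. It requires only finite initial mass and energy. The same iteration gives generation and propagation of exponential moments without summing a series of moments.

## 1. Setting and results

### The equation

We use the model of [BDLP] and rescale the internal energy so that the molecular mass is 1. A state is $x=(v,I)\in X=\mathbb R^3\times(0,\infty)$. Put
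$$w=1+\tfrac12|v|^2+I,\qquad m_k(g)=\int_X g\,w^k\,dx,\qquad \|g\|_k=m_k(|g|),$$
and let $L^1_k$ be the space with norm $\|\cdot\|_k$. As in [GP], $m_0$ is the mass and $m_1$ is mass plus energy.

For a pair $(x,x_*)$ let
$$V=\tfrac12(v+v_*),\qquad u=v-v_*,\qquad \hat u=u/|u|,\qquad E=\tfrac14|u|^2+I+I_*.$$
Fix $\alpha>-1$. The collision parameter $\omega=(r,R,\sigma)\in(0,1)^2\times S^2$ carries the measure
$$d\mu=(r(1-r))^\alpha(1-R)^{2\alpha+1}R^{1/2}\,dr\,dR\,d\sigma .$$
The collision rule is
$$v'=V+\sqrt{RE}\,\sigma,\quad v_*'=V-\sqrt{RE}\,\sigma,\quad I'=r(1-R)E,\quad I_*'=(1-r)(1-R)E. \tag{1}$$
We also set $\omega'=(r',R',\sigma')=\big(\frac{I}{I+I_*},\frac{|u|^2}{4E},\hat u\big)$. Primes and stars on a function indicate where it is evaluated.

The kernel $B(x,x_*,\omega)$ is invariant under the two maps
$$(x,x_*,\omega)\mapsto(x',x_*',\omega'),\qquad (x,x_*,r,R,\sigma)\mapsto(x_*,x,1-r,R,-\sigma).$$
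Fix $\gamma\in(0,2]$ and write $a=\gamma/2\in(0,1]$. We assume
$$b_-E^a\le B\le b_+E^a,\qquad 0<\kappa_-:=\int b_-\,d\mu\le\kappa:=\int b_+\,d\mu<\infty, \tag{2}$$
where $b_\pm=\ell_\pm(r,R)\,b(\hat u\cdot\sigma)$ with $\ell_\pm,b\ge0$. The integral of a function of $(r,R)$ against $b_\pm\,d\mu$ does not depend on $\hat u$.

Hypothesis (2) includes Assumption 3.1 of [GP]. That assumption has $|u|^\gamma+(I+I_*)^{\gamma/2}$ in place of $E^a$, and this quantity lies between $E^a$ and $5E^a$. Positivity of $\kappa_-$ is also needed in [GP], to define the exponent $k_*$ recalled below.

With $\lambda(x,x_*)=\int B\,d\mu$, define
$$Q^+(g,h)=\iint g'h_*'\Big(\frac{II_*}{I'I_*'}\Big)^{\alpha}B\,d\mu\,dx_*,\qquad Q^-(g,h)=g\int\lambda\,h_*\,dx_* .$$
Write $Q^\pm(g)=Q^\pm(g,g)$ and $Q=Q^+-Q^-$. The Cauchy problem is
$$\partial_tf=Q(f),\qquad f(0)=f_{\rm in}. \tag{3}$$
Throughout, $0\le f_{\rm in}\in L^1_1$, $M_0=m_0(f_{\rm in})>0$ and $M_1=m_1(f_{\rm in})$.

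A *solution* is a nonnegative $f\in C([0,\infty);L^1)$ such that, for all $t\ge0$,
$$m_1(f(t))\le M_1\qquad\text{and}\qquad f(t)=f_{\rm in}+\int_0^tQ(f(\tau))\,d\tau\quad\text{in }L^1.$$
The integrand is bounded in $L^1$ by (9) below.

### Previous results

Gamba and Pavić-Čolić [GP, Theorem 7.1] solved (3) uniquely in a set $\Omega$ of functions with bounded moment of order $k_*$. Here $k_*\ge1+\gamma$ must also be large enough for their averaging lemma to apply. They proved generation and propagation of polynomial and exponential moments as well [GP, Theorems 6.3 and 8.1].

The best result I know is due to Alonso, Čolić and Gamba [ACG, Theorems 7.1 and 7.2]. It requires $f_{\rm in}\in L^1_k$ for some $k>1$. It also covers mixtures, which are not considered here. The single-gas argument is reviewed in [AC].

These proofs share one plan:

1. An energy decomposition and an averaging lemma give a dissipative moment inequality above a threshold order.
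2. The operator $Q$ is shown to be Hölder continuous, sub-tangent and one-sided Lipschitz on $\Omega$.
3. An existence theorem for ODEs on closed convex subsets of a Banach space [Ma] is applied.

In [ACG], a further approximation lowers the moment assumption.

### Results

**Theorem 1.** *Problem (3) has exactly one solution $f$. It conserves mass, momentum and energy. For every $k\ge1$ it belongs to $C^1((0,\infty);L^1_k)$, and also to $C([0,\infty);L^1_k)$ if $f_{\rm in}\in L^1_k$.*

*For every $k>1$ there are explicit constants $A_k,K_k>0$, depending only on $k$, $M_0$, $M_1$ and the data in (2), such that with $p=a/(k-1)$,*
$$m_k(f(t))^{-p}\ \ge\ e^{-A_kt}\,m_k(f_{\rm in})^{-p}+(1-e^{-A_kt})\,K_k^{-p}. \tag{4}$$

Here $\infty^{-p}=0$. Formula (4) contains both propagation and generation of moments:
$$m_k(f(t))\le\max\{m_k(f_{\rm in}),K_k\},\qquad m_k(f(t))\le K_k(1-e^{-A_kt})^{-(k-1)/a}.$$

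To state the theorem of [GP], fix $k>1$ and let
$$\Omega=\Big\{g\in L^1_1:\ g\ge0,\ \int gv\,dx=0,\ m_0(g)=M_0,\ m_1(g)=M_1,\ m_k(g)\le C\Big\}.$$
In [GP], $k=k_*$, and $C$ is chosen above the level at which the moment inequality makes $m_k(Q(g))$ negative. To cover every such choice, call $C$ a *barrier* if the following holds for some $\varepsilon>0$: we have $m_k(Q(g))\le0$ whenever $g\ge0$ has all moments finite, has the mass, momentum and energy prescribed in $\Omega$, and satisfies $C<m_k(g)<C+\varepsilon$.

**Corollary 2** (the main theorem of [GP], for every $k>1$). *Suppose that $C\ge K_k$, or that $C$ is any barrier. For each $f_{\rm in}\in\Omega$, problem (3) has a unique solution in $C([0,\infty);\Omega)\cap C^1((0,\infty);L^1_1)$.*

*Proof.* Any solution in this class is a solution in our sense. So we only need to check that the solution of Theorem 1 keeps $m_k(f(t))\le C$. If $C\ge K_k$, this follows from (4). Moreover, $m_k(f(t))$ is continuous on $[0,\infty)$ and has derivative $m_k(Q(f(t)))$ for $t>0$, so it cannot cross a barrier. ∎

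The next result is not needed for Theorem 1. We include it to recover the remaining theorem of [GP].

**Theorem 3.** *Let $f$ be the solution of (3).*

*(a) Let $0<s\le1$, $\beta_0>0$ and $\int f_{\rm in}e^{\beta_0w^s}dx<N<\infty$. Then there is $\beta\in(0,\beta_0]$ such that $\int f(t)e^{\beta w^s}dx\le N$ for all $t\ge0$.*

*(b) For every $N>M_0$ there is $\beta>0$ such that $\int f(t)e^{\beta\min(t,1)w^a}dx\le N$ for all $t\ge0$.*

The choices $N=3\int f_{\rm in}e^{\beta_0w^s}dx$ and $N=m_{k_*}(f_{\rm in})$ give [GP, Theorem 8.1].

### What is new, and what is borrowed

The proof makes two simplifications.

* Item 1 of the earlier plan is replaced by the pointwise inequality (8). It says that each outgoing molecule receives a definite fraction of the energy, whatever the scattering direction. This treats all orders $k>1$ at once.
* Items 2 and 3, and the further approximation, are replaced by one increasing sequence that lies below every solution. We show that its limit has lost no mass or energy. This one fact gives both existence and uniqueness.

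As a by-product, no moment beyond the energy is required. To my knowledge this is new for the polyatomic equation.

Making the equation monotone by adding a term built from conserved quantities is Arkeryd's method [Ar]. See [Gr] for an abstract version, and [No, Fo] for related constructions. In its classical form the method assumes a finite fourth velocity moment.

For monatomic gases, well-posedness at finite energy is due to Mischler and Wennberg [MW]. From them I take the idea of offsetting a moment of size $1/t$ by a factor $t$ gained in a weaker norm. Here it is applied to two scalar quantities only.

The splitting in Lemma 6 is of the usual Povzner type [Po, MW]. Bounds like (7), and the interpolation in Step 2 below, are also used in [ACG]. Section 4 adapts the continuity argument of [ACGM], applying it to the exponential weight itself rather than to its partial sums. No result from these papers is used without proof.

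## 2. Three facts about collisions

**Lemma 4** (weak form). *For nonnegative $g,h,\psi$,*
$$\int Q^+(g,h)\,\psi\,dx=\iiint g\,h_*\,\psi'\,B\,d\mu\,dx_*\,dx. \tag{5}$$
*Consequently, whenever the terms converge absolutely,*
$$\int Q(g)\,\psi\,dx=\frac12\iiint g\,g_*\,(\psi'+\psi_*'-\psi-\psi_*)\,B\,d\mu\,dx_*\,dx. \tag{6}$$

*Proof.* Use $(V,E,\omega')$ as coordinates for $(x,x_*)$. With $e=|u|^2/4=R'E$ and $J=I+I_*=(1-R')E$, we have
$$dv\,dv_*=4\sqrt e\,de\,d\sigma'\,dV,\qquad dI\,dI_*=J\,dJ\,dr',\qquad de\,dJ=E\,dE\,dR'.$$
Hence
$$(II_*)^\alpha\,dx\,dx_*\,d\mu(\omega)=4E^{2\alpha+5/2}\,dV\,dE\,d\mu(\omega')\,d\mu(\omega).$$
The map $(x,x_*,\omega)\mapsto(x',x_*',\omega')$ fixes $V$ and $E$ and exchanges $\omega$ with $\omega'$. It therefore preserves this measure. It also preserves $B$, which gives (5). The second symmetry of $B$ preserves $dx\,dx_*\,d\mu$ and exchanges $x'$ with $x_*'$, which gives (6). ∎

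By (1), $v'+v_*'=v+v_*$ and
$$W:=w+w_*=2+|V|^2+E=w'+w_*'.$$

**Lemma 5.** *With $\eta=\frac14r(1-r)(1-R)>0$,*
$$\tfrac14w^a-w_*\le E^a\le w^a+w_*^a, \tag{7}$$
$$\max(w',w_*')\le(1-\eta)W. \tag{8}$$

*Proof.* We have $E\le w+w_*$ and $w\le1+|u|^2+|v_*|^2+I\le4E+2w_*$. Since $y\mapsto y^a$ is subadditive and $w_*\ge1$, (7) follows.

By (1), $|V|^2\le2|v'|^2+2E$ and $E=I'/(r(1-R))$. Thus
$$W\le2+2|v'|^2+3E\le\frac{4w'}{r(1-R)},$$
so $w'\ge\eta W$. In the same way $w_*'\ge\eta W$. As $w'+w_*'=W$, this gives (8). ∎

Each of $E$, $w$ and $w'$ is at most $W\le2ww_*$. So (2) and (5) give
$$\|Q^\pm(g,h)\|_k\le2^{k+a}\kappa\,\|g\|_{k+a}\|h\|_{k+a}\qquad(k\ge0). \tag{9}$$
In particular, $Q:L^1_{k+a}\to L^1_k$ is continuous. By (6), $\int Q(g)\,dx=0$ for $g\in L^1_1$. For $g\in L^1_{1+a}$ we also have $\int Q(g)v\,dx=0$ and $\int Q(g)w\,dx=0$.

**Lemma 6.** *For each $k>1$ there are $C_k>0$ and $c_k\in(0,\kappa]$ such that, for $0\le g\in L^1_{k+a}$,*
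$$m_k(Q(g))\le C_k\,m_1(g)\,m_k(g)-c_k\,m_0(g)\,m_{k+a}(g). \tag{10}$$

*Proof.* By (8), $(w')^k+(w_*')^k\le(1-\eta)^{k-1}W^k$. Therefore
$$\Delta:=(w')^k+(w_*')^k-w^k-w_*^k\le\big[W^k-w^k-w_*^k\big]-\big[1-(1-\eta)^{k-1}\big]W^k .$$
Both brackets are nonnegative. Use the upper bound in (2) on the first and the lower bound on the second:
$$\int\Delta\,B\,d\mu\le\kappa E^a\big[W^k-w^k-w_*^k\big]-\delta E^aW^k,$$
where
$$\delta=\int\big[1-(1-\eta)^{k-1}\big]\,b_-\,d\mu\in(0,\kappa].$$
If $w\ge w_*$, then $W^k-w^k\le kw_*W^{k-1}$ and $E^a\le W\le2w$. By symmetry, in all cases
$$E^a\big[W^k-w^k-w_*^k\big]\le k2^k(w^kw_*+ww_*^k).$$
By (7), $E^aW^k\ge E^aw^k\ge\frac14w^{k+a}-w^kw_*$. Inserting these bounds in (6) gives (10), with $C_k=\kappa(k2^k+1)$ and $c_k=\delta/8$. ∎

## 3. Proof of Theorem 1

For $g\in L^1_1$ define the *deficits* $d_j(g)=M_j-m_j(g)$, $j=0,1$. Put
$$\nu=\kappa(M_0w^a+M_1),\qquad P(g)=Q^+(g)+g\int\big[\kappa(w^a+w_*)-\lambda\big]g_*\,dx_* .$$
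The bracket is nonnegative by (2) and (7). Hence $P$ is monotone: $0\le g\le h$ implies $0\le P(g)\le P(h)$. Moreover,
$$S(g):=P(g)-\nu g=Q(g)-\kappa\big(d_0(g)\,w^a+d_1(g)\big)\,g. \tag{11}$$
We solve $\partial_tf=S(f)$ by iteration and then show that the deficits vanish.

**Step 1. The iteration.** Let $X_n=\{w\le2^n\}$. Set $f_0=0$ and, for $n\ge1$,
$$f_n(t)=e^{-\nu t}f_{\rm in}\mathbf 1_{X_n}+\int_0^te^{-\nu(t-\tau)}P(f_{n-1}(\tau))\,d\tau . \tag{12}$$
Since $w\le w'+w_*'$, the map $P$ sends $L^1(X_{n-1})$ into $L^1(X_n)$, and it is continuous by (9). On $X_n$ both $w$ and $\nu$ are bounded. By induction, $f_n\in C^1([0,\infty);L^1(X_n))$, so all its moments are finite and differentiable.

Monotonicity of $P$ gives $0\le f_{n-1}\le f_n$, again by induction. Since $\partial_tf_n=P(f_{n-1})-\nu f_n$, we obtain both
$$\partial_tf_n\le S(f_{n-1})\qquad\text{and}\qquad\partial_tf_n\le S(f_n). \tag{13}$$

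The deficits of every $f_n$ are nonnegative. This is clear for $f_0$. If it holds for $f_{n-1}$, then (11) and the first inequality in (13) give $\partial_tf_n\le Q(f_{n-1})$. Integrating against $1$ and $w$ gives $m_j(f_n(t))\le m_j(f_n(0))\le M_j$ for $j=0,1$.

By monotone convergence, $f_n(t)$ increases to a limit $f(t)$ in $L^1_1$ for each $t$. This limit has nonnegative deficits, and $f(t)\ge e^{-\nu t}f_{\rm in}$.

**Step 2. Moments.** Let $k>1$ and $p=a/(k-1)$. Take $n$ so large that $f_n(0)\ne0$. Then $y(t)=m_k(f_n(t))$ is positive. The second inequality in (13), together with (10), (11) and $c_k\le\kappa$, gives
$$y'\le C_kM_1y-\big(c_km_0(f_n)+\kappa d_0(f_n)\big)m_{k+a}(f_n)\le C_kM_1y-c_kM_0\,m_{k+a}(f_n).$$
Hölder's inequality gives $y^{1+p}\le M_1^p\,m_{k+a}(f_n)$. Hence
$$(y^{-p})'\ge A_k(K_k^{-p}-y^{-p}),\qquad A_k=pC_kM_1,\qquad K_k=M_1\Big(\frac{C_kM_1}{c_kM_0}\Big)^{1/p}.$$
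Integrate this linear inequality, use $y(0)\le m_k(f_{\rm in})$, and let $n\to\infty$. This proves (4).

**Step 3. The limit equation.** The map $P$ and multiplication by $\nu$ are continuous from $L^1_1$ to $L^1$, and bounded on bounded sets. Integrate $\partial_tf_n=P(f_{n-1})-\nu f_n$ in time and use dominated convergence:
$$f(t)=f_{\rm in}+\int_0^tS(f(\tau))\,d\tau\quad\text{in }L^1. \tag{14}$$
In particular, $f$ is continuous in $L^1$.

By (4), every moment of $f$ is locally bounded on $(0,\infty)$. The inequality $\|h\|_k^2\le\|h\|_0\|h\|_{2k}$ then shows that $f$ is continuous on $(0,\infty)$ in every $L^1_k$. By (9) the same holds for $S(f)$. Thus $f\in C^1((0,\infty);L^1_k)$ for all $k$.

Now suppose $f_{\rm in}\in L^1_k$ with $k\ge1$. Since $f(t)\ge e^{-\nu t}f_{\rm in}$,
$$\|f(t)-f_{\rm in}\|_k\le m_k(f(t))-m_k(f_{\rm in})+2\|(1-e^{-\nu t})f_{\rm in}\|_k .$$
The last term tends to $0$ as $t\to0$. Also $\limsup_{t\to0}m_k(f(t))\le m_k(f_{\rm in})$, by Step 1 if $k=1$ and by (4) if $k>1$. So $f$ is continuous at $t=0$ in $L^1_k$.

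**Step 4. The deficits vanish.** Write $d_j(t)=d_j(f(t))$ and $D=d_0+d_1$. These functions are nonnegative, continuous on $[0,\infty)$, and zero at $t=0$. For $t>0$, integrate $\partial_tf=S(f)$ against $1$ and $w$. By (11),
$$d_0'=\kappa\big(m_a(f)\,d_0+m_0(f)\,d_1\big),\qquad d_1'=\kappa\big(m_{1+a}(f)\,d_0+m_1(f)\,d_1\big).$$
Thus $D$ is nondecreasing and $d_0'\le\kappa M_1D$. It follows that $d_0(t)\le\kappa M_1t\,D(t)$. Adding the two equations now gives
$$D'(t)\le\kappa M_1\big(2+\kappa\,t\,m_{1+a}(f(t))\big)\,D(t).$$
For $k=1+a$ we have $p=1$, so (4) gives
$$t\,m_{1+a}(f(t))\le\frac{K_{1+a}\,t}{1-e^{-A_{1+a}t}}.$$
This is bounded on every interval $(0,T]$. By Gronwall's lemma, $D\equiv0$.

Hence $f$ conserves mass and energy, and $S(f)=Q(f)$. By (14), $f$ is a solution. Its momentum has zero derivative for $t>0$ and is continuous at $0$, so it is conserved too.

**Step 5. Uniqueness.** Let $g$ be any solution. Then $d_1(g)\ge0$ by definition, and $d_0(g)=0$ because $\int Q(g)\,dx=0$. By (11), $Q(g)+\nu g\ge P(g)$. Variation of constants, applied on each $X_n$ where $\nu$ is bounded, gives
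$$g(t)\ge e^{-\nu t}f_{\rm in}+\int_0^te^{-\nu(t-\tau)}P(g(\tau))\,d\tau .$$
Comparing with (12), we get $g\ge f_n$ for all $n$ by induction. So $g(t)\ge f(t)$. Both functions have mass $M_0$, hence $g(t)=f(t)$. ∎

This completes the proof of Theorem 1, and with it that of Corollary 2.

## 4. Proof of Theorem 3

We treat both parts together, with $\psi=e^{z(t)w^s}$. In (a), take $z=\beta\le\beta_0$. In (b), take $s=a$ and $z=\beta\min(t,1)$. Time derivatives below are left derivatives. In both cases $N>M_0$, $\psi\le e^{\beta w}$ and $\partial_t\psi\le\beta w^a\psi$.

For the iterates (12), put
$$Y(t)=\int f_n\psi\,dx,\qquad Z(t)=\int f_n\psi\,w^a\,dx .$$
These are finite, and $Y(0)<N$.

*The gain term.* For $\xi\ge0$ let $G(\xi)=\int e^{(1-\eta)^s\xi}\,b_+\,d\mu$. This function is locally bounded, and $e^{-\xi}G(\xi)\to0$ as $\xi\to\infty$ by dominated convergence. So for each $\varepsilon>0$ there is $L_\varepsilon\ge0$ with $G(\xi)\le\varepsilon e^\xi+L_\varepsilon$ for all $\xi\ge0$. By (7), (8) and $W^s\le w^s+w_*^s$,
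$$\int\psi'B\,d\mu\le E^aG(zW^s)\le(w^a+w_*^a)(\varepsilon\psi\psi_*+L_\varepsilon).$$
Thus (5) gives
$$\int Q^+(f_n)\,\psi\,dx\le2\varepsilon YZ+2L_\varepsilon M_1^2 .$$

*The loss term.* Put $c=\kappa_-M_0/12$. Since $\lambda\ge\kappa_-(\frac14w^a-w_*)$ and $m_0(f_n)+d_0(f_n)=M_0$,
$$\int\big(Q^-(f_n)+\kappa d_0(f_n)\,w^af_n\big)\,\psi\,dx\ge3cZ-\kappa M_1Y .$$

*Conclusion.* By (11) and the second inequality in (13),
$$Y'\le(\beta+2\varepsilon Y-3c)Z+\kappa M_1Y+2L_\varepsilon M_1^2 .$$
Splitting the integral defining $Y$ at $w=\beta^{-1/2}$ gives
$$Y\le e^{\sqrt\beta}M_0+\beta^{a/2}Z.$$
Fix $\varepsilon=c/(2N)$ and let $\beta\le c$. At any time at which $Y=N$, the last two inequalities give
$$Y'\le-c\,\beta^{-a/2}\big(N-e^{\sqrt\beta}M_0\big)+\kappa M_1N+2L_\varepsilon M_1^2 .$$
Since $N>M_0$, the right side is negative for small $\beta$, independently of $n$ and $t$. But at a first time with $Y=N$ we would have $Y'\ge0$. Hence $Y(t)<N$ for all $t$. Letting $n\to\infty$ proves both parts. ∎
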